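\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathbb H^2}

\title{A short proof of marked length rigidity for Fuchsian buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantine and Lafont proved that, on a compact quotient of a Fuchsian building, a piecewise hyperbolic metric with non-singular vertices is determined by its marked length spectrum among metrics with non-singular vertices and curvature in $[-1,0)$. We give a short proof that constructs the isometry directly from two opposite comparison inequalities. It uses no volumes, geodesic currents or earlier rigidity theorems. It also allows the piecewise hyperbolic metric to be replaced by an arbitrary CAT$(-1)$ space.
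\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\HH$ be a compact convex polygon whose angles are submultiples of $\pi$, and let $W$ be its reflection group. Let $\Delta$ be a \emph{Fuchsian building} of type $W$. This is a $2$-complex whose $2$-cells, the \emph{chambers}, are copies of $P$, and whose \emph{apartments} are copies of the tessellation of $\HH$ by the $W$-translates of $P$. As in \cite{CL}, $\Delta$ is locally finite and \emph{thick}: every edge lies in at least three chambers. The link of a vertex is a bipartite graph of diameter $m$ and girth $2m$, where $\pi/m$ is the corresponding angle of $P$. Let $\Gamma$ be a group of automorphisms acting freely and cocompactly on $\Delta$, and put $X=\Delta/\Gamma$.

A \emph{negatively curved metric} $g$ on $X$ makes each chamber a Riemannian polygon with geodesic sides and curvature $K<0$. The sides are glued isometrically, and the vertex links, metrized by angles, have no cycle shorter than $2\pi$. If $K\le -a^2$, then $(\Delta,g)$ is a proper CAT$(-a^2)$ space \cite{BB}; by compactness this holds for some $a>0$. The vertices are \emph{non-singular} if every $2m$-cycle in every vertex link has length exactly $2\pi$. Among metrics with non-singular vertices, $\M^v_\equiv(X)$ consists of those with $K\equiv-1$, and $\M^v_\ge(X)$ of those with $-1\le K<0$.

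Let $\ell_g(\gamma)$ be the translation length of $\gamma\in\Gamma$ on $(\Delta,g)$, that is, the length of the corresponding closed geodesic. Two metrics $g_0,g_1$ have \emph{the same marked length spectrum} if $\ell_{g_0}\circ\phi=\ell_{g_1}$ for some automorphism $\phi$ of $\Gamma$.

\begin{thm}[Constantine--Lafont {\cite[Main Theorem]{CL}}]\label{thm:CL}
Let $g_0\in\M^v_\equiv(X)$ and $g_1\in\M^v_\ge(X)$. Then $(X,g_0)$ and $(X,g_1)$ have the same marked length spectrum if and only if they are isometric.
\end{thm}

We prove the following stronger statement. A \emph{line} is a bi-infinite geodesic.

\begin{thm}\label{thm:main}
Let $g\in\M^v_\ge(X)$. Suppose that $\Gamma$ acts properly and cocompactly by isometries on a proper \textup{CAT}$(-1)$ space $Y$, with the same translation lengths as on $(\Delta,g)$. Then there is a $\Gamma$-equivariant isometric embedding $(\Delta,g)\to Y$ whose image is the union of all lines of $Y$.
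\end{thm}

To deduce Theorem \ref{thm:CL}, take $g=g_1$ and $Y=(\Delta,g_0)$, with $\Gamma$ acting on $Y$ through $\phi$. Every point of $Y$ lies on a line, by (A3) below. So the embedding is onto, and it descends to an isometry $(X,g_1)\to(X,g_0)$ inducing $\phi$. The converse implication is immediate.

\subsection*{Previous work}
Marked length rigidity of negatively curved closed surfaces is due to Otal \cite{O90} and Croke \cite{Cr}. It was extended to cone metrics by Hersonsky and Paulin \cite{HP} and to surface amalgams by Wu \cite{Wu}. Bourdon \cite{B96} proved that a cross-ratio preserving map from $\partial\HH$ to the boundary of a CAT$(-1)$ space extends to an isometric embedding. Biswas \cite{Bi19} proved the analogous extension theorem between smooth simply connected surfaces of pinched negative curvature.

The only earlier proof of Theorem \ref{thm:CL} that I know is the one in \cite{CL}. Its main step, which takes seven sections, shows that the marked length spectrum determines the volume. That step uses Liouville currents, a weighted intersection pairing and a continuity theorem for the pairing. Gauss--Bonnet then shows that $g_1$ is piecewise hyperbolic. Finally, the isometry is obtained from Bourdon's theorem and from Xie's results \cite{X} on boundary maps of buildings.

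\subsection*{What is new}
As remarked in \cite[\S3]{CL}, Bourdon's theorem cannot be used directly to map $(\Delta,g_0)$ to $(\Delta,g_1)$, because the target is not known to be CAT$(-1)$. We build the map in the other direction. The point is that the source need not be hyperbolic: the bound $K\ge-1$ on its apartments is enough (Lemma \ref{lem:key}). This removes the volume argument, Gauss--Bonnet and the appeal to Bourdon's theorem. The target need not be a building, so Xie's results are not needed either, even when $\phi$ is not the identity. We do not reprove the volume inequality of \cite{CL}, which is of independent interest.

Several ingredients are known ideas, and we prove each in the form needed. Lemma \ref{lem:u} is Otal's observation that lengths determine cross-ratios \cite{O92} (see also \cite{K}), expressed through the derivative of one visual metric with respect to another \cite{B95,Bi15}. Lemma \ref{lem:key} adapts the comparison argument of \cite{B96} and uses antipodal points as in \cite{Bi15}. Passing between apartments along half-apartments is an idea from \cite{HP}, also used in \cite{CL}.

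\section{Standard facts}

From now on $g$ and $Y$ are as in Theorem \ref{thm:main}, and $\Delta$ carries the metric $g$.

\subsection*{Boundaries}
See \cite{B95,BH}. In a proper CAT$(-a^2)$ space, two distinct boundary points $\xi,\eta$ are joined by a unique line $\xi\eta$. The Busemann function and the (doubled) Gromov product,
\[
B_\xi(x',x)=\lim_{p\to\xi}\big(d(x',p)-d(x,p)\big),\qquad
\gp\xi\eta_x=\lim_{p\to\xi,\;q\to\eta}\big(d(x,p)+d(x,q)-d(p,q)\big),
\]
are continuous in all variables. The function $B_\xi(\,\cdot\,,x)$ is an arclength parameter on every line ending at $\xi$. Moreover,
\begin{gather}
\gp\xi\eta_x\ge0,\quad\text{with equality if and only if }x\in\xi\eta, \label{eq:pos}\\
\gp\xi\eta_{x'}=\gp\xi\eta_x+B_\xi(x',x)+B_\eta(x',x). \label{eq:base}
\end{gather}

The group $\Gamma$ is torsion-free, hyperbolic and non-elementary. Orbit maps identify both $\partial\Delta$ and $\partial Y$ equivariantly with its boundary $\partial$, which has no isolated points. Each $\gamma\ne1$ has two fixed points $\gamma^\pm$, and $\gamma^n\to\gamma^+$ locally uniformly on $\partial\setminus\{\gamma^-\}$. The pairs $(\gamma^+,\gamma^-)$ are dense in $\partial\times\partial$ \cite[\S8]{G}. In either space, $B_{\gamma^\pm}(\gamma^{-1}x,x)=\pm\ell(\gamma)$, where $\ell$ is the translation length.

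\subsection*{Apartments}
We use the complete system of apartments. A \emph{wall} of an apartment is an edge path corresponding to the axis of a reflection in $W$. It cuts the apartment into two closed \emph{half-apartments}.

\begin{enumerate}
\item[(A1)] Any two chambers lie in a common apartment.
\item[(A2)] If a chamber $D'$ has an edge on the wall bounding a half-apartment $H$, then some apartment contains $H\cup D'$.
\item[(A3)] Every apartment $A$ is convex in $\Delta$, and every tangent direction of $A$ generates a unique line in $A$. Walls are lines.
\end{enumerate}

Fact (A1) is an axiom. For (A2), recall that a set of chambers lies in an apartment if it is isometric to a subset of $W$ for the Weyl distance $\delta$ \cite[Theorem 5.73]{AB}. Let $D$ be the chamber of $H$ on the given edge, and let $s\in W$ be the type of that edge. For all chambers $C\subset H$ and all $D'\neq D$ on the edge, we have $\delta(C,D')=\delta(C,D)s$. So the isometry type of $H\cup D'$ does not depend on $D'$, and for one choice of $D'$ this set already lies in an apartment.

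For (A3), note that the link of any point of $A$ is a circle of length $2\pi$, inside a link of $\Delta$ that has no shorter cycle. Hence opposite directions in $A$ make angle $\pi$ in $\Delta$. The geodesics of $A$ therefore continue uniquely through every point. They are local geodesics of $\Delta$, and so are geodesics of $\Delta$. Finally, the two directions of a wall at a vertex have combinatorial distance $m$ in the link. By thickness they are joined by three paths with $m$ edges. Any two of these form a $2m$-cycle, so each has length $\pi$ (an observation from \cite[\S4]{CL}). Thus walls are geodesics.

\section{Two preliminary lemmas}

\begin{lem}\label{lem:u}
For each $x\in\Delta$ and $y\in Y$ there is a unique function $u_{x,y}\colon\partial\to\mathbb R$ such that
\begin{equation}\label{eq:u}
\gp\xi\eta_y=\gp\xi\eta_x+u_{x,y}(\xi)+u_{x,y}(\eta)\qquad(\xi\ne\eta).
\end{equation}
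This function is continuous.
\end{lem}

\begin{proof}
Put $G(\xi,\eta)=\gp\xi\eta_y-\gp\xi\eta_x$ and $c(\gamma,\xi)=B_\xi(\gamma^{-1}y,y)-B_\xi(\gamma^{-1}x,x)$. Then $c(\alpha\beta,\xi)=c(\alpha,\beta\xi)+c(\beta,\xi)$, and equality of translation lengths says that $c(\gamma,\gamma^\pm)=0$. By \eqref{eq:base}, $G(\gamma\xi,\gamma\eta)-G(\xi,\eta)=c(\gamma,\xi)+c(\gamma,\eta)$. Taking $\eta=\gamma^-$ gives
\[
c(\gamma,\xi)=G(\gamma\xi,\gamma^-)-G(\xi,\gamma^-)\qquad(\xi\ne\gamma^-).
\]
Let $\alpha,\beta\in\Gamma\setminus\{1\}$ have four distinct fixed points. Put $p_n=(\alpha^n\beta^n)^+$ and $q_n=\beta^np_n$, so that $\alpha^nq_n=p_n$. Any small closed neighbourhood of $\alpha^+$ is mapped into itself by $\alpha^n\beta^n$ for large $n$. Hence $p_n\to\alpha^+$, and so $q_n\to\beta^+$. For large $n$,
\begin{align*}
0=c(\alpha^n\beta^n,p_n)&=c(\alpha^n,q_n)+c(\beta^n,p_n)\\
&=G(p_n,\alpha^-)-G(q_n,\alpha^-)+G(q_n,\beta^-)-G(p_n,\beta^-).
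\end{align*}
Let $n\to\infty$ and use the density of fixed pairs. For any four distinct points we obtain
\[
G(\xi,\eta)-G(\zeta,\eta)=G(\xi,\eta')-G(\zeta,\eta').
\]
Since $G$ is symmetric, the number
\[
u_{x,y}(\xi)=\tfrac12\big(G(\xi,\eta)+G(\xi,\zeta)-G(\zeta,\eta)\big)
\]
is therefore independent of the distinct points $\eta,\zeta\in\partial\setminus\{\xi\}$. It is continuous in $\xi$ and satisfies \eqref{eq:u}. Conversely, \eqref{eq:u} forces this formula.
\end{proof}

Uniqueness and \eqref{eq:base} give
\begin{equation}\label{eq:move}
u_{\gamma x,\gamma y}(\gamma\xi)=u_{x,y}(\xi),\qquad
u_{x',y'}(\xi)=u_{x,y}(\xi)+B_\xi(y',y)-B_\xi(x',x).
\end{equation}

Let $\Delta^\circ$ denote the union of the interiors of the chambers.

\begin{lem}\label{lem:comp}
Let $\xi,\eta,\zeta\in\partial$ be distinct.
\begin{enumerate}
\item[(a)] If $y\in Y$ lies on the line $\xi\eta$, then $e^{-\gp\xi\zeta_y}+e^{-\gp\eta\zeta_y}\ge1$.
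\item[(b)] Let $A$ be an apartment with $\xi,\eta,\zeta\in\partial A$. If $x\in A\cap\Delta^\circ$ lies on the line $\xi\eta$, then $e^{-\gp\xi\zeta_x}+e^{-\gp\eta\zeta_x}\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
In either space, let $p_t,q_t$ be the points at distance $t$ on the rays from a point $z$ to $\xi,\zeta$. Let $\theta_t$ be the angle at $z$ of the comparison triangle for $zp_tq_t$ in $\HH$. Then $\sin(\theta_t/2)=\sinh\big(d(p_t,q_t)/2\big)/\sinh t$, so
\begin{equation}\label{eq:sin}
e^{-\gp\xi\zeta_z}=\lim_{t\to\infty}\sin^2(\theta_t/2).
\end{equation}

(a) In a CAT$(-1)$ space, comparison angles are at least the actual angles. Hence $e^{-\gp\xi\zeta_y}\ge\sin^2\frac12\angle_y(\xi,\zeta)$, and likewise for $\eta$. The two angles lie in $[0,\pi]$ and have sum at least $\pi$. This gives (a).

(b) Here $\angle_x(\xi,\zeta)+\angle_x(\eta,\zeta)=\pi$. By \eqref{eq:sin}, it suffices to show that comparison angles at $x$ in $A$ are at most the actual angles. Use polar coordinates $(r,\theta)$ on $\HH$, and let $E(r,\theta)$ be the point at distance $r$ on the ray in $A$ leaving $x$ in direction $\theta$. It is enough to prove that $E\colon\HH\to A$ is $1$-Lipschitz. For a smooth metric this is Rauch's comparison theorem. We check that the edges and vertices do not affect its proof.

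The map $E$ is continuous, because limits of rays are rays and rays in $A$ are determined by their initial directions. Fix $R>0$. Only finitely many rays from $x$ meet a vertex by time $R$. Up to that time, the others meet edges only transversally: a ray tangent to an edge runs along it, and so has come from a vertex.

Along these other rays, put $v=\partial_rE$, and let $n$ be the unit normal given by an orientation of $A$. Between crossings, $\partial_\theta E$ is a Jacobi field. Suppose the ray crosses a unit speed edge $e$ at time $\tau(\theta)$ and at the point $e(s(\theta))$, and let $\psi(\theta)$ be the oriented angle from $\dot e$ to $v$. These functions are smooth by transversality. Differentiate $E(\tau(\theta),\theta)=e(s(\theta))$, and differentiate $v$ along the edge, using that $\dot e$ is parallel. On either side of the edge this gives
\[
\partial_\theta E=(s'\cos\psi-\tau')\,v-(s'\sin\psi)\,n,\qquad \nabla_r\partial_\theta E=\psi'\,n.
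\]
The functions $\tau,s,\psi$ are the same on both sides. So neither the Jacobi field nor its derivative jumps in the frame $(v,n)$. It follows that $\partial_\theta E=Jn$, where $J$ is $C^1$ in $r$, $J(0)=0$, $J_r(0)=1$, and $J_{rr}=-KJ$ between crossings. Since $0<-K\le1$, Sturm comparison gives $0\le J\le\sinh r$.

Thus, on the open disc of radius $R$ minus finitely many radii, $E$ is piecewise smooth and
\[
E^*g=dr^2+J^2d\theta^2\le dr^2+\sinh^2\!r\,d\theta^2 .
\]
So $E$ is locally $1$-Lipschitz there. A generic segment meets the omitted radii in finitely many points. By continuity, $E$ is $1$-Lipschitz on the whole disc, and $R$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We will send $x$ to the point $y$ for which $u_{x,y}\equiv0$. The next lemma is the main step.

\begin{lem}\label{lem:key}
Let $A$ be an apartment, $x\in A\cap\Delta^\circ$ and $y\in Y$. If $u=u_{x,y}$ vanishes at both ends of one line through $x$ in $A$, then it vanishes on $\partial A$.
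\end{lem}

\begin{proof}
Let $\xi,\eta$ be the ends of the line. By \eqref{eq:pos} and \eqref{eq:u}, $\gp\xi\eta_y=0$, so $y$ lies on the line $\xi\eta$ of $Y$. For any other $\zeta\in\partial A$, Lemma \ref{lem:comp} and \eqref{eq:u} give
\[
1\le e^{-\gp\xi\zeta_y}+e^{-\gp\eta\zeta_y}
=e^{-u(\zeta)}\big(e^{-\gp\xi\zeta_x}+e^{-\gp\eta\zeta_x}\big)\le e^{-u(\zeta)}.
\]
So $u\le0$ on $\partial A$. By (A3), every $\zeta\in\partial A$ is an end of a line $\zeta\zeta'$ through $x$ in $A$. For this line, $u(\zeta)+u(\zeta')=\gp\zeta{\zeta'}_y\ge0$. Hence $u(\zeta)=0$.
\end{proof}

\begin{lem}\label{lem:spread}
Under the hypotheses of Lemma \ref{lem:key}, $u$ vanishes on all of $\partial$.
\end{lem}

\begin{proof}
Call an apartment \emph{good} if it contains $x$ and $u$ vanishes on its boundary. By Lemma \ref{lem:key}, a good apartment exists. We claim that every chamber lies in one. Any two chambers are joined by a chain in which consecutive chambers share an edge. So it suffices to treat a chamber $D'$ that has an edge in a good apartment $A_1$.

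Let $w$ be the wall of $A_1$ through that edge, and let $H$ be the half-apartment of $A_1$ bounded by $w$ that contains $x$. By (A2), some apartment $A_2$ contains $H\cup D'$. Let $L\subset A_1$ be the line through $x$ perpendicular to the shortest segment from $x$ to $w$. Then $L$ misses $w$, since a CAT$(0)$ triangle cannot have two angles $\ge\pi/2$. So $L\subset H\subset A_1\cap A_2$. As $A_1$ is good, $u$ vanishes at both ends of $L$. By Lemma \ref{lem:key}, $A_2$ is good. This proves the claim.

Now let $\xi\in\partial$, and let $z_n\to\xi$ along the ray from $x$. Each $z_n$ lies in a good apartment. By (A3), the segment $[x,z_n]$ extends within that apartment to a ray, whose end $\xi_n$ satisfies $u(\xi_n)=0$. Since $\xi_n\to\xi$ and $u$ is continuous, $u(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be a line of $\Delta$ with ends $\xi,\eta$, and let $L'$ be the line of $Y$ with the same ends. For $x\in L$, the sum $u_{x,y}(\xi)+u_{x,y}(\eta)=\gp\xi\eta_y$ vanishes exactly when $y\in L'$. By \eqref{eq:move}, $y\mapsto u_{x,y}(\xi)$ is an arclength parameter on $L'$. So there is a unique point $y=F_L(x)$ of $Y$ with
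\[
u_{x,y}(\xi)=u_{x,y}(\eta)=0.
\]
Again by \eqref{eq:move}, $B_\xi(F_L(x'),F_L(x))=B_\xi(x',x)$ for $x,x'\in L$. Hence $F_L$ is an isometry from $L$ onto $L'$.

Given $x\in\Delta^\circ$, choose a line $L_0$ through $x$ that lies in an apartment, and put $F(x)=F_{L_0}(x)$. By Lemma \ref{lem:spread},
\begin{equation}\label{eq:F}
u_{x,F(x)}\equiv0 .
\end{equation}
Therefore $F(x)=F_L(x)$ for \emph{every} line $L$ through $x$. In particular \eqref{eq:F} characterizes $F(x)$, so $F$ is $\Gamma$-equivariant by \eqref{eq:move}. Any two points lie on a common line by (A1) and (A3), so $F$ preserves distances.

Since $\Delta^\circ$ is dense and $Y$ is complete, $F$ extends to an equivariant isometric embedding $\Delta\to Y$. By \eqref{eq:move} and continuity, \eqref{eq:F} holds for all $x\in\Delta$. So $F|_L=F_L$ for every line $L$. The space $\Delta$ is the union of its lines, and every line of $Y$ is of the form $L'$. Hence $F(\Delta)$ is the union of all lines of $Y$.
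\end{proof}

\end{document}
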